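# Molecular chiral discrimination with unpolarized nuclear spins at the quantum speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The handedness of a single molecular system has recently been read from the dynamics of nuclear spins around an electron spin. That method needs polarized nuclei, and its contrast vanishes with the polarization. We show theoretically that no polarization is needed. For maximally mixed nuclei, the out-of-phase part of a Hahn echo is a pure pseudoscalar, which we obtain in closed form for two spins. For generic two-spin parameters, a longer train of electron π pulses identifies the enantiomer in one run with zero error. For any number of unpolarized nuclei, we prove that the contrast after time $T$ cannot exceed $\sin gT$, where $g$ is the normalized trace norm of the chirality-odd coupling, and that this bound is reached at weak internuclear coupling. The echo signal also survives orientational averaging in a frozen, electrically poled sample.

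---

Telling a molecule from its mirror image has been a central problem of chemistry since Pasteur [1]. At the level of one molecule, it matters both whether a chiral signal exists and how much of the answer a single run delivers.

Magnetic resonance (MR) spectra do not distinguish enantiomers in an achiral environment. Direct MR schemes have used electric fields together with shielding polarizabilities [2], antisymmetric couplings [3] or relaxation [4], and a liquid-state demonstration has been reported [5]. Nuclear spins have also been proposed as references for gas-phase chiral emission [6]. Xie *et al.* [7] took a route based on ordinary hyperfine and flip-flop couplings. They determined the handedness of single clusters formed by a nitrogen-vacancy (NV) center and nearby ¹³C spins. Their enantiomers gave identical signals until the nuclei were polarized, and they concluded that polarization is necessary.

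In this work we remove that requirement and find the best possible contrast, within the spin model of Ref. [7]. The degeneracy observed there is a property of the pulse sequences used. One π pulse is enough to lift it, and longer sequences raise the contrast to unity. All derivations are given in the Supplemental Material. They assume ideal pulses and readout and no relaxation, and no experiments or simulations are reported.

Consider two electron levels $|0\rangle,|1\rangle$ and $N$ spin-1/2 nuclei, with $d=2^N$ and $\hbar=1$. As in Ref. [7], a polar molecular axis has a known orientation along the magnetic field, which defines $z$. The $x$ axis of each nucleus is taken along its own transverse hyperfine field. The nuclear Hamiltonians in the two electron levels are

$$H_0=\omega_{\rm L}\sum_j I_z^{(j)}+V,\qquad H_1=\sum_j \mathbf h_j\cdot\mathbf I^{(j)},\qquad \mathbf h_j=\big(A_\perp^{(j)},0,\omega_{\rm L}+A_\parallel^{(j)}\big),\tag{1}$$

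$$V=\sum_j b_jI_z^{(j)}+\sum_{i<j}\Big[X_{ij}\cos\Phi_{ij}\big(I_x^{(i)}I_x^{(j)}+I_y^{(i)}I_y^{(j)}\big)+\zeta_{ij}I_z^{(i)}I_z^{(j)}\Big]+Y,$$

$$Y=\sum_{i<j}y_{ij}\big(I_y^{(i)}I_x^{(j)}-I_x^{(i)}I_y^{(j)}\big),\qquad y_{ij}=X_{ij}\sin\Phi_{ij}.\tag{2}$$

Here $X_{ij}$ are flip-flop couplings and $\Phi_{ij}$ are the chiral angles. The mirror image, marked by a bar, has $Y\to-Y$. We assume that $\omega_{\rm L}$ and all $A_\perp^{(j)}$ are nonzero, and that $|\omega_{\rm L}|,|\mathbf h_1|,\dots,|\mathbf h_N|$ are distinct.

After a π/2 pulse, a train of π pulses evolves the nuclei with a propagator $U_a$ or $U_b$, for the electron branch that starts in $|0\rangle$ or $|1\rangle$. The electron coherence is $C={\rm Tr}(U_b^\dagger U_a\rho)$, where the nuclear state is $\rho=\mathbb 1/d$ unless stated otherwise. We define the contrast $D$ as the total-variation distance between the outcome distributions of the two enantiomers, so that one run errs with probability $(1-D)/2$. For a π-pulse train with the best readout phase, $D=|C-\bar C|/2$.

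We begin with two nuclei and drop the pair indices. Set $\omega=\omega_{\rm L}+(b_1+b_2)/2$, $\delta=b_1-b_2$ and $\Omega=\sqrt{X^2+\delta^2}$. For the Hahn echo $\tau$–π–$\tau$, the out-of-phase signal is exactly

$${\rm Im}\,C=\frac{2y}{\Omega}\,\beta_1\beta_2\,{\rm Im}(\alpha_1^*\alpha_2)\,\sin\frac{\Omega\tau}{2}\Big[\cos\omega\tau\cos\frac{\zeta\tau}{2}-\cos\frac{\Omega\tau}{2}\Big],\tag{3}$$

$$\alpha_j=\cos\frac{|\mathbf h_j|\tau}{2}-i\frac{h_{j,z}}{|\mathbf h_j|}\sin\frac{|\mathbf h_j|\tau}{2},\qquad \beta_j=\frac{A_\perp^{(j)}}{|\mathbf h_j|}\sin\frac{|\mathbf h_j|\tau}{2}.$$

This signal is proportional to $\sin\Phi$ and has no achiral background. The in-phase signal is the same for both enantiomers, so $D=|{\rm Im}\,C|$. The largest value over all other parameters is $(3\sqrt3/8)|\sin\Phi|\approx0.65|\sin\Phi|$. That value needs strongly tilted hyperfine fields, and the signal is smaller for weak tilts.

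More pulses remove the error entirely. Suppose that

$$y\neq0,\quad A_\parallel^{(1)}\ne A_\parallel^{(2)},\quad 0<|\zeta|\neq\Omega,\quad |\omega|>2(\Omega+|\zeta|),\quad {\rm Tr}H_0^2\ne{\rm Tr}H_1^2.\tag{4}$$

Then there is a finite train of π pulses with $U_b^\dagger U_a=-i\mathbb 1$ for one enantiomer and $+i\mathbb 1$ for the other. Hence $D=1$ exactly, at finite coupling and for every nuclear state.

An explicit train is available when $V$ is weak. Electron π pulses then produce any single-nucleus rotations, chosen separately on the two branches, within a time $t_g$ that does not depend on $V$. Let $F$ be evolution under $H_0$ for a time $t$, with the common precession at $\omega$ undone. Let $S=\sigma_x^{(2)}$ and $G=\sigma_y^{(1)}\sigma_x^{(2)}$. For odd $k$, the choice $U_a=(SFSFG)^k$, $U_b=\mathbb 1$ gives

$$C=-i\sin k\eta,\qquad \sin\eta=\frac{y}{\Omega}\sin\frac{\Omega t}{2}.\tag{5}$$

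This is amplitude amplification [8] of the pseudoscalar. For any odd $k$ with $\sin(\pi/2k)\le|y|/\Omega$, unit contrast is reached after a total free-evolution time

$$T_k=\frac{4k}{\Omega}\arcsin\!\Big(\frac{\Omega}{|y|}\sin\frac{\pi}{2k}\Big)\ \xrightarrow{\,k\to\infty\,}\ \frac{2\pi}{|y|}.\tag{6}$$

The finite duration of the gates adds an error probability of at most $[(2k+1)\|V\|t_g]^2$. In Ref. [7], $V$ is reduced by moving away from the NV level anticrossing. This is the regime in which the polarization, and with it the chiral signal of that work, is lost.

The limit in Eq. (6) is optimal, and the optimum can be found for any number of nuclei. Allow arbitrary unitary control of the electron for a time $T$, followed by any measurement. With unpolarized nuclei,

$$D\le\sin gT\quad\text{for}\quad T\le T_*=\frac{\pi}{2g},\qquad g=\frac{{\rm Tr}|Y|}{2^N}.\tag{7}$$

For every $N$, this bound is attained in the limit $\|V\|t_g\to0$ at fixed $\|V\|T$. For $N=2$, π pulses alone attain it. For larger $N$, π pulses alone give $|\sin(y_{ij}T/4)|$ for any chosen pair, in the same limit.

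The criterion for discrimination is therefore complete in this limit. If all $y_{ij}$ vanish, the enantiomers have the same Hamiltonian and no experiment on the electron separates them. Otherwise they can be separated with contrast tending to one, without polarization.

For two and three nuclei, $g=\frac14(\sum_{i<j}y_{ij}^2)^{1/2}$. In these cases even pure nuclear states and ancillas could shorten $T_*$ by at most a factor of four.

The two-spin cluster of Ref. [7] had $X/2\pi=2.49$ kHz and $|\Phi|=0.33\pi$ at the setting where its enantiomers were indistinguishable. These values give $T_*=0.47$ ms. Taking $\delta=0$ for illustration, $k=3$ already gives $T_3=1.02\,T_*$, excluding gate time. The unpolarized three-spin data of that work give $T_*\approx0.28$ ms.

A symmetry identity explains why polarization appeared to be necessary. Let $C^{\rm rev}$ be the coherence when the intervals of the train are played in reverse order. For unpolarized nuclei with arbitrary hyperfine and pair couplings in both electron levels,

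$$\bar C=\begin{cases}C^{\rm rev}, & \text{even number of }\pi\text{ pulses},\\ (C^{\rm rev})^*, & \text{odd number of }\pi\text{ pulses}.\end{cases}\tag{8}$$

The XY4 and XY8 trains of Ref. [7] are even and symmetric in time. For all such trains, Eq. (8) implies $D\le\|\rho-\mathbb 1/d\|_1$. This ceiling is 0.60 at the two-spin polarizations 0.49 and 0.47 reported there, and it is zero without polarization.

A symmetric train with an odd number of pulses instead gives $\bar C=C^*$, so its out-of-phase signal is a pseudoscalar. Since a train with no π pulse is blind, one pulse is the minimum. At short times the echo measures ${\rm Tr}[H_0,H_1]^3$, the invariant that signals CP violation in quark mixing [9].

Several ingredients have precedents. Echo phase shifts are known as a signature of nuclear polarization [10], and imaginary echo overlaps at infinite temperature have been studied in another setting [11]. Nuclear azimuths can be measured with a transverse radio-frequency field as a reference [12], which is not needed here. Our sequences use electron-driven nuclear gates [13], group averaging [14] and one-clean-qubit trace estimation [15]. Full-contrast chiral pulse schemes exist for electric-dipole transitions [16], and Eq. (7) is related to known speed limits [17,18].

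The echo method extends beyond a fixed molecule. Equation (8) remains valid under stationary, reversible molecular motion. A chiral echo also survives in a frozen sample of spin-1/2 radicals that was oriented by an electric field $E$ parallel to the magnetic field. Let each radical have dipole moment $\boldsymbol\mu$ and two dipolar-coupled nuclei, and let $\boldsymbol\nu$ be the normal to the plane of the three spins. Then

$$\langle{\rm Im}\,C\rangle=\frac{E\,\boldsymbol\mu\cdot\boldsymbol\nu}{k_{\rm B}T_{\rm p}}\,f(\tau)+O(E^3),\tag{9}$$

where $T_{\rm p}$ is the poling temperature. We prove that $f$ is generically nonzero, but do not estimate its size for a particular molecule. Fast tumbling is different: residual dipolar couplings induced by a static field are identical for the two enantiomers. This restricts the liquid-state extension suggested in Ref. [7].

In conclusion, chiral discrimination by spin dynamics does not require nuclear polarization. One π pulse gives a background-free signal, longer trains give the handedness in a single run, and the trace norm of the chirality-odd coupling sets the shortest time in which this can be done. A direct test needs only the out-of-phase Hahn echo of the clusters already studied in Ref. [7].

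---

# Supplemental Material

## Mirror reflection as reversal of the pulse train

Reflect the molecule in the $xz$ plane, keeping the applied field along $z$. This reverses the $y$ component of each hyperfine field and every coupling-tensor entry with exactly one index $y$. Since $I_y$ is the only imaginary spin matrix, $\bar H_m=H_m^*=H_m^T$ for $m=0,1$. The propagators $u_m(t)=e^{-iH_mt}$ therefore obey $\bar u_m=u_m^T$.

For $n$ pulses separating intervals $t_1,\dots,t_{n+1}$,

$$\bar U_a=\big[u_0(t_1)\,u_1(t_2)\cdots u_{n\bmod 2}(t_{n+1})\big]^T.$$

The bracket is $U_a^{\rm rev}$ for even $n$ and $U_b^{\rm rev}$ for odd $n$. The same holds with $a$ and $b$ exchanged. Transposition preserves the trace, which proves Eq. (8).

For a moving molecule, transposition also reverses the trajectory. Equation (8) thus holds on average whenever a trajectory and its reverse are equally probable.

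For an even symmetric train, $U_b^\dagger U_a-\bar U_b^\dagger\bar U_a$ is traceless by Eq. (8) and has norm at most 2. Hence $|C-\bar C|\le2\|\rho-\mathbb 1/d\|_1$ for any common initial state $\rho$.

## Hahn echo of two nuclear spins

The eigenstates of $H_0$ are $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$, with energies $\zeta/4\pm\omega$, and

$$|+\rangle=c|{\uparrow\downarrow}\rangle+se^{i\Phi}|{\downarrow\uparrow}\rangle,\qquad |-\rangle=s|{\uparrow\downarrow}\rangle-ce^{i\Phi}|{\downarrow\uparrow}\rangle,$$

with energies $-\zeta/4\pm\Omega/2$. Here $c$ and $s$ are real and $2cs=X/\Omega$. In this basis,

$$C=\tfrac14{\rm Tr}(u_1^\dagger u_0^\dagger u_1u_0)=\tfrac14\sum_{l,m}P_{lm}e^{i(E_l-E_m)\tau},\qquad P_{lm}=|\langle l|u_1|m\rangle|^2.$$

With $\Delta_{lm}=P_{lm}-P_{ml}$, this gives

$${\rm Im}\,C=\tfrac14\sum_{l<m}\Delta_{lm}\sin[(E_l-E_m)\tau].\tag{S1}$$

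The propagator $u_1$ is the tensor product of the symmetric matrices $\begin{pmatrix}\alpha_j&-i\beta_j\\-i\beta_j&\alpha_j^*\end{pmatrix}$. Therefore

$$\langle+|u_1|{\uparrow\uparrow}\rangle=-i(c\alpha_1\beta_2+se^{-i\Phi}\beta_1\alpha_2),\qquad \langle+|u_1|{\downarrow\downarrow}\rangle=-i(c\beta_1\alpha_2^*+se^{-i\Phi}\alpha_1^*\beta_2).$$

The amplitudes for $|-\rangle$ follow from $(c,s)\to(s,-c)$, and the reverse amplitudes from $\Phi\to-\Phi$. Writing $q=(y/\Omega)\beta_1\beta_2\,{\rm Im}(\alpha_1^*\alpha_2)$, we obtain

$$\Delta_{\pm,\uparrow\uparrow}=\Delta_{\pm,\downarrow\downarrow}=\pm2q,\qquad \Delta_{\uparrow\uparrow,\downarrow\downarrow}=0,\qquad \Delta_{+,-}=-4q.$$

The last value follows because unitarity makes each row of $\Delta$ sum to zero. Equation (S1) becomes

$${\rm Im}\,C=2q\cos\omega\tau\cos\frac{\zeta\tau}{2}\sin\frac{\Omega\tau}{2}-q\sin\Omega\tau,$$

which is Eq. (3).

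For the maximum, use $|\alpha_j\beta_j|\le1/2$, $|y|/\Omega\le|\sin\Phi|$ and $|\sin x|(1+|\cos x|)\le3\sqrt3/4$. Equality holds when $\delta=\zeta=0$, $\cos\omega\tau=-1$, $\Omega\tau=2\pi/3$, $\beta_j^2=1/2$, and $\alpha_1^*\alpha_2$ is imaginary.

## Zero-error discrimination at finite coupling

We use the following controllability theorem [19]. If two elements generate the Lie algebra of a compact connected Lie group, then every group element is a finite product of their exponentials with nonnegative times. The total time is bounded uniformly over the group.

A π-pulse train produces $(U_a,U_b,\bar U_a,\bar U_b)\in SU(4)^4$ by alternating the generators

$$-i(H_0,H_1,\bar H_0,H_1),\qquad -i(H_1,H_0,H_1,\bar H_0).$$

We show that, under Eq. (4), the algebra $\mathfrak g$ they generate is all of $su(4)^{\oplus4}$.

First consider one summand. The transition frequencies of $H_0$ are $|\omega|\pm\Omega/2\pm\zeta/2$, $\Omega$ and $2|\omega|$. By Eq. (4) they are positive and distinct. Repeated commutators with $H_0$ therefore isolate each transition contained in $H_1$. The element

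$$\langle+|H_1|{\uparrow\uparrow}\rangle=\tfrac12\big(cA_\perp^{(2)}+se^{-i\Phi}A_\perp^{(1)}\big)$$

has a nonzero imaginary part, as do the other three elements joining $|\pm\rangle$ to $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$. These transitions connect all four levels, so they generate $su(4)$. Thus $\mathfrak g$ projects onto each summand.

Next consider two summands. Since $su(4)$ is simple, the projection of $\mathfrak g$ is either their full sum or the graph of an automorphism. An automorphism has the form $H\mapsto UHU^\dagger$ or $H\mapsto-UH^TU^\dagger$.

- Between an $a$ summand and a $b$ summand, it would map $H_0$ or $\bar H_0$ to $H_1$. This contradicts ${\rm Tr}H_0^2\ne{\rm Tr}H_1^2$.
- Between a summand and its mirror partner, it would map $(H_0,H_1)$ to $(\bar H_0,H_1)$. The first form would make the two Hahn echoes equal for all $\tau$. But Eq. (3) begins as $-\tau^6yA_\perp^{(1)}A_\perp^{(2)}(A_\parallel^{(1)}-A_\parallel^{(2)})(4\omega^2+\zeta^2-\Omega^2)/64$, which is nonzero. The second form would force ${\rm Tr}H_0^3=0$, whereas ${\rm Tr}H_0^3=\frac32\zeta(\omega^2-\Omega^2/4)\ne0$.

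So $\mathfrak g$ projects onto every pair of summands. Fix one summand. For each of the other three, $\mathfrak g$ contains elements that vanish there and are arbitrary in the fixed one. Double commutators of three such elements vanish outside the fixed summand and span it. Hence $\mathfrak g=su(4)^{\oplus4}$, and the theorem supplies a train equal to $(-i\mathbb 1,\mathbb 1,i\mathbb 1,\mathbb 1)$.

## Nuclear gates from electron pulses

At $V=0$, a train acts in $SU(2)^{2N}$, with one factor for each nucleus $j$ and each branch. Identify $su(2)$ with $\mathbb R^3$ under the cross product. The first generator $\xi$ has components $\omega_{\rm L}\hat{\mathbf z}$ in factor $(j,a)$ and $\mathbf h_j$ in factor $(j,b)$. The second generator $\xi'$ has them exchanged.

The eigenvalue $-|\mathbf h_j|^2$ of $({\rm ad}\,\xi)^2$ occurs only in factor $(j,b)$. A polynomial in $({\rm ad}\,\xi)^2$ applied to $\xi'$ therefore isolates the part $\mathbf p$ of $\omega_{\rm L}\hat{\mathbf z}$ perpendicular to $\mathbf h_j$. This part is nonzero because $A_\perp^{(j)}\neq0$. The vectors $\mathbf p$, $\mathbf h_j\times\mathbf p$ and their cross product span the factor. Exchanging $\xi$ and $\xi'$ gives factor $(j,a)$.

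By the controllability theorem, every branch-dependent product of single-nucleus rotations takes a time at most some $t_g$.

Now allow arbitrary electron rotations as well. With the electron operator written first, the algebra contains all $\sigma_\alpha\otimes\sigma_\beta^{(j)}$. Commutators of these give every nonidentity Pauli string. All of $SU(2d)$ is then available, again in bounded time by compactness. In that setting $t_g$ denotes this larger bound, which may grow rapidly with $N$.

These gates are designed at $V=0$ and are the same for both enantiomers. With $V$ present, Duhamel's formula bounds the error of each gate by $\|V\|t_g$ in operator norm.

## The amplification sequence

Define

$$\boldsymbol\Sigma=\big(\sigma_x^{(1)}\sigma_x^{(2)},\ \sigma_y^{(1)}\sigma_x^{(2)},\ \sigma_z^{(1)}\big),\qquad p=\sigma_z^{(1)}\sigma_z^{(2)}.$$

The components of $\boldsymbol\Sigma$ obey the Pauli algebra and commute with both $p$ and $S$, while $SpS=-p$. With $\mathbf n=(X\cos\Phi,\,y,\,\delta)/\Omega$,

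$$H_0-\omega\big(I_z^{(1)}+I_z^{(2)}\big)=\frac\zeta4p+\frac{1-p}{2}\,\frac\Omega2\,\mathbf n\cdot\boldsymbol\Sigma.$$

The operator $F$ is the propagator of this Hamiltonian. Conjugation by $S$ reverses $p$, so $SFSF=e^{-i\Omega t\,\mathbf n\cdot\boldsymbol\Sigma/2}$. Since $G=\Sigma_y$,

$$SFSFG=-in_y\sin\frac{\Omega t}{2}+\Big(\hat{\mathbf y}\cos\frac{\Omega t}{2}+\mathbf n\times\hat{\mathbf y}\,\sin\frac{\Omega t}{2}\Big)\cdot\boldsymbol\Sigma.$$

The scalar term is $-i\sin\eta$. The vector has length $\cos\eta$, and we call its direction $\mathbf m$. Thus $SFSFG=(\mathbf m\cdot\boldsymbol\Sigma)e^{-i\eta\,\mathbf m\cdot\boldsymbol\Sigma}$, and for odd $k$,

$$(SFSFG)^k=\mathbf m\cdot\boldsymbol\Sigma\,\cos k\eta-i\sin k\eta.\tag{S2}$$

The trace gives Eq. (5). Setting $k|\eta|=\pi/2$ and $T_k=2kt$ gives Eq. (6). At that point $U_a=-i\,{\rm sgn}(y)\mathbb 1$, so the nuclei are left undisturbed.

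The sequence has $2k$ free intervals and $2k+1$ gates. Each gate applies the required rotations on branch $a$ and undoes the preceding evolution under $H_1$ on branch $b$. The gate errors add to at most $(2k+1)\|V\|t_g$. This bounds the amplitude of the wrong outcome, and its square bounds the error probability.

## Upper bound on the contrast

Let $\mathcal H$ and $\bar{\mathcal H}$ be the full electron–nuclear Hamiltonians, including a common piecewise constant electron drive. Their difference is $2\mathcal Y$, where $\mathcal Y=|0\rangle\langle0|\otimes Y$ and $\|\mathcal Y\|_1=dg$.

A pure electron state with unpolarized nuclei has the form $(\mathbb 1+Q)/2d$, with $Q^2=\mathbb 1$. Let $Q(t)$ and $\bar Q(t)$ be the evolved operators for the two enantiomers. The unitary $W=Q\bar Q$ starts at $\mathbb 1$ and satisfies

$$\dot W=-i[\bar{\mathcal H},W]-2i[\mathcal Y,Q]\bar Q.$$

Instantaneous pulses only conjugate $W$ and leave its spectrum unchanged. Between switching times, $W$ is an analytic family of normal matrices, so its eigenvalues $e^{i\phi_l}$ and eigenprojections can be chosen analytic [20].

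The first term of $\dot W$ has zero diagonal in an eigenbasis of $W$. The absolute values of the diagonal entries of any matrix sum to at most its trace norm. Therefore

$$\sum_{l=1}^{2d}|\dot\phi_l|\le2\|[\mathcal Y,Q]\|_1\le4dg.$$

At time $T$, the principal values $\phi_l\in[-\pi,\pi]$ thus obey $\sum_l|\phi_l|\le4dgT$. No measurement gives a contrast larger than the trace distance of the two states. Using $Q-\bar Q=(W-\mathbb 1)\bar Q$ and the concavity of the sine,

$$D\le\frac{\|W-\mathbb 1\|_1}{4d}=\frac1{2d}\sum_l\sin\frac{|\phi_l|}{2}\le\sin gT\qquad(gT\le\pi/2).$$

This proves Eq. (7).

The operator $Y$ conserves the total $I_z$. For $N=2$, its nonzero eigenvalues are $\pm y/2$. For $N=3$, each three-dimensional block is imaginary and antisymmetric, with eigenvalues $0$ and $\pm\frac12(\sum y_{ij}^2)^{1/2}$. These spectra give the stated $g$, and $\|Y\|=2g$ in both cases.

If two Hamiltonians differ by an operator of norm $s$, they separate a common pure state by an angle of at most $sT$, whatever the drive or ancillas [17]. Here $s=2\|Y\|=4g$. Unit contrast therefore requires $T\ge T_*/4$ for any nuclear preparation.

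## Sequences that reach the bound

Because $Y^T=-Y$, the spectrum of $\mathcal Y$ is symmetric about zero. Hence $\mathcal Y$ is unitarily equivalent to $\sigma_z\otimes{\rm diag}(\lambda_1,\dots,\lambda_d)$, with $\lambda_l\ge0$ and $\sum_l\lambda_l=dg/2$. Averaging over cyclic shifts of the $\lambda_l$ gives unitaries $R_1,\dots,R_d$ with

$$\frac1d\sum_lR_l\mathcal YR_l^\dagger=\frac g2\,\sigma_z\otimes\mathbb 1.\tag{S3}$$

The operator $V$ commutes with $\sum_jI_z^{(j)}$. Free evolution for a time $t$ therefore factorizes exactly into the $V=0$ propagator and $\exp(-it|0\rangle\langle0|\otimes V)$. A gate undoes the first factor and the evolution generated by $V-Y$, both of which are common to the enantiomers. What remains is $e^{\mp i\mathcal Yt}+O(\|V\|^2t^2)$, where the sign labels the enantiomer.

Conjugate successive steps by $R_1,\dots,R_d$, and repeat this cycle $n$ times with $t=T/nd$. By Eq. (S3), the propagator at fixed $N$ is

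$$e^{\mp igT\sigma_z/2}\otimes\mathbb 1+O(\|V\|^2T^2/n)+O(n\|V\|t_g).$$

Choose $n\sim(\|V\|t_g)^{-1/2}$ at fixed $\|V\|T$. Both errors, and the fraction of time spent in gates, then vanish as $(\|V\|t_g)^{1/2}$. The electron coherence tends to $e^{\mp igT}$, so $D\to\sin gT$.

With π pulses alone, average $V$ on branch $a$ over the group generated by $\sigma_y^{(i)}$, $\sigma_x^{(j)}$ and all Pauli matrices of the other nuclei. The only surviving term is $y_{ij}I_y^{(i)}I_x^{(j)}$. Append the gate $\sigma_y^{(i)}\sigma_x^{(j)}$, and undo the evolution of branch $b$ throughout. The same error estimate gives $C\to-i\sin(y_{ij}T/4)$, which attains Eq. (7) for $N=2$.

## Orientational averaging

Let $\mathbf b$ be the field direction in the frame of a spin-1/2 radical. In the high-field approximation for the electron,

$$H_{0,1}=\omega_{\rm L}\mathbf b\cdot(\mathbf I^{(1)}+\mathbf I^{(2)})+\mathbf I^{(1)}\cdot\mathsf J\cdot\mathbf I^{(2)}\mp\tfrac12\sum_j\mathbf a_j\cdot\mathbf I^{(j)}.$$

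The dipolar couplings are $\mathbf a_j=\kappa_j(3v_j\mathbf e_j-\mathbf b)$ and $\mathsf J=J(\mathbb 1-3\mathbf e\mathbf e^T)$, with $v_j=\mathbf b\cdot\mathbf e_j$. The unit vector $\mathbf e_j$ points from the electron to nucleus $j$, and $\mathbf e$ lies along the internuclear axis. Define

$$\mathbf e_1\times\mathbf e_2=\boldsymbol\nu\sin\gamma,\quad \mathbf e_1\cdot\mathbf e_2=\cos\gamma,\quad \mathbf e_j\cdot\mathbf e=c_j,\quad \mathbf e_j\times\mathbf e=s_j\boldsymbol\nu,\quad w=\mathbf b\cdot\boldsymbol\nu.$$

The inverted molecule has the same coupling tensors and the opposite $\boldsymbol\mu$. By Eq. (8), the Hahn signal ${\rm Im}\,C$ is odd under $\mathbf b\to-\mathbf b$ and under reflection of $\mathbf b$ in the plane of the spins. Expanding the orientational weight $\exp(E\boldsymbol\mu\cdot\mathbf b/k_{\rm B}T_{\rm p})$ then gives Eq. (9), with $f=\langle w\,{\rm Im}\,C\rangle_{\rm sphere}$.

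To show that $f\not\equiv0$, write the echo operator at small $\tau$ as $u_1^\dagger u_0^\dagger u_1u_0=e^{iL}$. Here $L=\tau^2K+O(\tau^3)$ is traceless, and $K=-i[H_0,H_1]$. It follows that

$${\rm Im}\,C=\tfrac14{\rm Tr}\sin L=-\frac{\tau^6}{24}{\rm Tr}K^3+O(\tau^7).$$

The commutator is $K=\sum_j\mathbf k_j\cdot\mathbf I^{(j)}+\mathbf I^{(1)}\cdot\mathsf M\cdot\mathbf I^{(2)}$. Its coefficients are $\mathbf k_j=\omega_{\rm L}\mathbf b\times\mathbf a_j$ and the matrix $\mathsf M$ defined, for arbitrary vectors $\mathbf r,\mathbf r'$, by

$$\mathbf r\cdot\mathsf M\cdot\mathbf r'=(\mathbf a_1\times\mathbf r)\cdot\mathsf J\cdot\mathbf r'+\mathbf r\cdot\mathsf J\cdot(\mathbf a_2\times\mathbf r').$$

Taking the Pauli traces gives

$${\rm Im}\,C=-\frac{\tau^6}{16}\Big(\mathbf k_1\cdot\mathsf M\cdot\mathbf k_2-\tfrac14\det\mathsf M\Big)+O(\tau^7),$$

$$\mathbf k_1\cdot\mathsf M\cdot\mathbf k_2=9\omega_{\rm L}^2\kappa_1^2\kappa_2v_1v_2\,\big[2v_1\mathbf b-(3v_1^2-1)\mathbf e_1\big]\cdot\mathsf J\cdot(\mathbf b\times\mathbf e_2)+(1\leftrightarrow2).$$

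The required sphere averages are

$$\langle w^2v_1v_2\rangle=\frac{\cos\gamma}{15},\qquad \langle w^2v_1^3v_2\rangle=\frac{\cos\gamma}{35},\qquad \langle w^2v_1^2v_2\,\mathbf b\cdot\mathbf e\rangle=\frac{c_2+2c_1\cos\gamma}{105}.$$

They yield

$$f(\tau)=\Big[-\frac{3}{280}\,\omega_{\rm L}^2J\kappa_1\kappa_2\Lambda+\frac{\langle w\det\mathsf M\rangle}{64}\Big]\tau^6+O(\tau^7),\tag{S4}$$

$$\Lambda=(\kappa_1-\kappa_2)\sin\gamma\cos\gamma-3\big[\kappa_1s_2(c_2+c_1\cos\gamma)+\kappa_2s_1(c_1+c_2\cos\gamma)\big].$$

For $\gamma=\pi/2$, this reduces to $\Lambda=3(\kappa_1-\kappa_2)c_1c_2$, which is nonzero when the nuclei are at different distances from the electron. Since $\Lambda$ is analytic in the positions, it is nonzero for almost every geometry. The matrix $\mathsf M$ does not depend on $\omega_{\rm L}$, so the bracket in Eq. (S4) then vanishes at no more than one field strength. At every other field, $f$ is a nonzero analytic function of $\tau$ and has only isolated zeros.

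Finally, in the fast-tumbling limit each symmetric coupling tensor $\mathsf T$ is replaced by its orientational average. That average is uniaxial about the static electric field. It is fixed by ${\rm Tr}\,\mathsf T$ and $\langle\mathbf b\cdot\mathsf T\cdot\mathbf b\rangle$, where $\mathbf b$ now denotes the electric-field direction. Both quantities are unchanged by $\boldsymbol\mu\to-\boldsymbol\mu$, so the two enantiomers have the same averaged Hamiltonian.
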